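\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\SSS}{\mathbb S}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\fav}{fav}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A stable affine isoperimetric inequality for shadows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Any Borel set can be replaced by a convex body of the same volume without increasing the area of any hyperplane shadow.
We deduce the isoperimetric inequality for the $p$-mean of the shadow areas in the optimal range $p\ge -n$, and prove it with a remainder of optimal order.
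\end{abstract}

\section{Introduction}

Throughout, $n\ge2$.
We write $\HH^k$ for the Hausdorff measure, $|E|$ for the volume of $E\subset\RR^n$, and $E|F$ for the orthogonal projection of $E$ to a subspace $F$.
The unit ball is denoted by $\BB$ and its volume by $\omega_n$.
The sign $\oint$ stands for the average over a sphere or a Grassmannian.

Let $E\subset\RR^n$ be a Borel set of finite positive volume.
Its $k$-dimensional \emph{$p$-mean shadow area} is
\[
\fav_k^pE=\Bigl(\oint_{\dim F=k}\bigl(\HH^k(E|F)\bigr)^p\Bigr)^{1/p}.
\]
As usual, $p=0$ gives the geometric mean, $p=\infty$ gives the essential supremum, and $\infty^p=0$ if $p<0$.
The \emph{asymmetry} $\alpha(E)$ is the infimum of $|E\triangle B|/|E|$ over all balls $B$ of volume $|E|$.
The same infimum over ellipsoids is the \emph{affine asymmetry} $\beta(E)$.

\begin{theorem}\label{thm:main}
Suppose that a Borel set $E\subset\RR^n$ and a ball $B$ have equal volumes.
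Then
\begin{align*}
\fav_{n-1}^{-n}E&\ge\bigl(1+c_n\cdot\beta(E)^2\bigr)\cdot\fav_{n-1}^{-n}B,\\
\fav_{n-1}^{p}E&\ge\bigl(1+c_{n,p}\cdot\alpha(E)^2\bigr)\cdot\fav_{n-1}^{p}B
\qquad\text{for every }p>-n,
\end{align*}
where the constants are positive and depend only on their indices.
\end{theorem}

Roman Karasev, Anton Petrunin, and Alexander Plakhov \cite{KPP} proved that $\fav_{n-1}^pE\ge\fav_{n-1}^pB$ for $p=1$, and hence for $p\ge1$.
They showed that a compact set giving equality is a ball up to a null set, and suggested that the same holds for Borel sets.
Theorem~\ref{thm:main} extends their inequality to all $p\ge-n$, adds a remainder, and confirms this suggestion.

Neither the range of $p$ nor the exponent $2$ can be improved.
Indeed, $\fav_{n-1}^{-n}$ is invariant under volume-preserving linear maps, so for $p<-n$ any non-round ellipsoid does better than the ball.
Further, consider the body with support function $1+t\cdot Y$, where $Y\ne0$ is a spherical harmonic of degree~$3$ and $t$ is small.
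Since $Y$ is odd, its volume and all its shadow areas differ from those of $\BB$ by $O(t^2)$.
Both of its asymmetries have order $t$, because to first order the ellipsoids near $\BB$ involve only harmonics of degree at most~$2$.

The inequality without the remainder comes from the following statement, in which nothing is averaged.

\begin{theorem}\label{thm:convex}
For any Borel set $E\subset\RR^n$ of finite positive volume there is a centrally symmetric convex body $C$ such that $|C|=|E|$ and
\[
\HH^{n-1}(C|F)\le\HH^{n-1}(E|F)\quad\text{for every hyperplane }F.
\]
\end{theorem}

Thus any upper bound on the volume of convex bodies that is monotone in the hyperplane shadows holds for all Borel sets.
This is an analog of the box theorem of B\'ela Bollob\'as and Andrew Thomason \cite{BT}, which deals with coordinate projections.

\begin{corollary}\label{cor:equality}
Let $E$ and $B$ be as in Theorem~\ref{thm:main}, and let $p>-n$.
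Then $\fav_{n-1}^pE=\fav_{n-1}^pB$ if and only if there is a ball $B'$ such that $|E\triangle B'|=0$ and almost every line that meets $E$ meets $B'$.
For $p=-n$ the same holds with an ellipsoid $B'$.
\end{corollary}

For shadows of smaller dimension, \cite{KPP} gives the inequality for $p\ge1$.
We prove the following.

\begin{theorem}\label{thm:k}
Let $E$ and $B$ be as in Theorem~\ref{thm:main}, and let $1\le k\le n-2$.
Set $q=n$ if $k=1$, and $q=\max\{k+1,\tfrac n2\}$ otherwise.
Then $\fav_k^{-q}E\ge\fav_k^{-q}B$, and for every $p>-q$ there is $c_{n,k,p}>0$ such that
\[
\fav_k^pE\ge\bigl(1+c_{n,k,p}\cdot\alpha(E)^2\bigr)\cdot\fav_k^pB.
\]
\end{theorem}

For $k=1$ this range is optimal as well.
For $2\le k\le n-2$ we expect that one can take $q=n$, but we have not proved it.

\medskip

For convex bodies, the inequality $\fav_k^{-n}C\ge\fav_k^{-n}B$ is known for all $k$.
The case $k=1$ follows from the Blaschke--Santal\'o inequality, and $k=n-1$ is the projection inequality of Clinton Petty \cite{petty71}.
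The remaining cases were conjectured by Erwin Lutwak and proved by Emanuel Milman and Amir Yehudayoff \cite{MY}, who also discuss possible extensions to compact sets.

Gaoyong Zhang \cite{zhang} and Tuo Wang \cite{wang} extended Petty's inequality to piecewise smooth domains and to sets of finite perimeter.
In their versions, the shadow in direction $\theta$ is replaced by $\frac12\int_{\partial E}|\langle\nu,\theta\rangle|$, where $\nu$ is the unit normal.
This counts the shadow with multiplicity, so for smooth domains the resulting inequality is weaker than ours.
A stability estimate for Petty's inequality, for convex bodies and with a non-optimal exponent, is due to K\'aroly B\"or\"oczky \cite{boroczky}.
For the stability of the affine $L^p$ Sobolev inequality with $p\ge2$, see \cite{FLY}.

By Crofton's formula, the case $p=1$ of Theorem~\ref{thm:main} implies the sharp quantitative isoperimetric inequality of Nicola Fusco, Francesco Maggi, and Aldo Pratelli \cite{FMP}.
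We do not use their theorem.

\paragraph{About the proof.}
Theorem~\ref{thm:convex} is dual to the statement that every weighted sum of shadows is minimized by a zonoid.
For convex competitors this is Minkowski's inequality, as used by Keith Ball \cite{ball}.
For general ones we map the whole space to $E$ by the gradient of a convex function, in the spirit of \cite{ADM}, and restrict this function to hyperplanes.

For the remainder we use the chopping argument of \cite{KPP}, which goes back to Frederick Almgren \cite{almgren}.
If the deficit is $\delta$, then after chopping off a volume of order $\sqrt\delta$, the curvature of the convex hull exceeds that of the ball only by $O(\sqrt\delta)$ on average.
This step resembles the selection principle of \cite{CL}.
It remains to bound the asymmetry \emph{linearly} in this error.
For perimeter, such a bound was found by Brian Krummel and Francesco Maggi \cite{KM}.
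Our sets may have infinite perimeter, so we count instead the lines that meet the exposed part of the convex hull exactly once.

\paragraph{Structure of the paper.}
Section~\ref{sec:borel} contains preliminary remarks and derives Corollary~\ref{cor:equality} from Theorem~\ref{thm:main}.
Theorem~\ref{thm:convex} is proved in Section~\ref{sec:zonoids}.
Section~\ref{sec:convex} treats convex bodies that are almost extremal in Petty's inequality, and Section~\ref{sec:compact} completes the proof of Theorem~\ref{thm:main}.
The last section is devoted to Theorem~\ref{thm:k}.
Standard facts on convex bodies can be found in \cite{schneider}.

\section{Borel sets}\label{sec:borel}

Projections of Borel sets are Lebesgue measurable.
Together with Fubini's theorem, this shows that $F\mapsto\HH^k(E|F)$ is measurable; compare \cite[Section~2]{KPP}.
A Borel set contains a $\sigma$-compact subset of full measure, which has the same asymmetries and no larger shadows.
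So in the three theorems we may and will assume that $E$ is $\sigma$-compact.
Then its shadows are $\sigma$-compact, and their area is a Borel function of $F$.

For $\theta\in\SSS^{n-1}$ set
\[
s_E(\theta)=\HH^{n-1}(E|\theta^\perp),\qquad
N_E=s_E/\omega_{n-1},\qquad
v(E)=|E|/\omega_n.
\]
Extend $s_E$ to a $1$-homogeneous function on $\RR^n\setminus\{0\}$.
Then $s_E(x)$ is the measure of the image of $E$ in $\RR^n/\RR x$ with respect to the volume form contracted with~$x$.
Hence $s_{TE}(Tx)=s_E(x)$ for any volume-preserving linear map $T$.
In particular, $\omega_n\cdot\oint s_E^{-n}=|\{s_E\le1\}|$ is invariant under such maps.

\begin{proof}[Proof of Corollary~\ref{cor:equality}]
If equality holds, then Theorem~\ref{thm:main} provides balls (respectively, ellipsoids) $B_i$ of volume $|E|$ with $|E\triangle B_i|\to0$.
They meet a fixed large ball in sets of volume bounded away from zero.
Thus their inradii are bounded below, and therefore they are uniformly bounded.
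A partial limit $B'$ satisfies $|E\triangle B'|=0$.

Now suppose that $|E\triangle B'|=0$.
By Fubini's theorem, each shadow of $E$ contains almost all of the corresponding shadow of $B'$.
So the $p$-means of $E$ and $B'$ agree if and only if these shadows agree up to a null set in almost every direction.
This is the stated condition on lines.
\end{proof}

\section{Zonoids}\label{sec:zonoids}

By Alexandrov's theorem, a convex function has a second-order Taylor expansion at almost every point.
Hessians will be understood in this sense.

\begin{lemma}\label{lem:transport}
Let $E\subset\RR^n$ be $\sigma$-compact and let $\rho>0$ be a continuous function on $\RR^n$ with $\int\rho=|E|<\infty$.
Then there is a measurable field $A$ of positive definite quadratic forms on $\RR^n$ such that $\det A=\rho$ almost everywhere and
\[
\int_{w+F}\det(A|_F)\le\HH^k(E|F)
\]
for every $k$-dimensional subspace $F$ and almost every $w\in F^\perp$.
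\end{lemma}

\begin{proof}
By the Brenier--McCann theorem \cite{mccann95}, there is a convex function $\phi$ whose gradient pushes $\rho\,dx$ to the Lebesgue measure on $E$.
It is finite everywhere since $\rho>0$.
By \cite[Section~4]{mccann97}, there is a Borel set $X$ of full measure on which the Hessian $A$ of $\phi$ exists, $\det A=\rho$, and $\nabla\phi\in E$.

For almost every $w$, the set $Y=X\cap(w+F)$ has full measure in $w+F$.
Let $f$ be the restriction of $\phi$ to $w+F$.
On $Y$, the Hessian of $f$ is $A|_F$, and $\nabla f$ is the projection of $\nabla\phi$; so $\partial f(Y)\subset E|F$.
It remains to recall that the absolutely continuous part of the Monge--Amp\`ere measure $Y\mapsto\HH^k(\partial f(Y))$ has density $\det D^2f$; see \cite[Corollary~4.3]{mccann97}.
\end{proof}

Let $\mu$ be a finite measure on $\SSS^{n-1}$ that is not concentrated on a hyperplane through the origin.
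Its \emph{zonoid} is the convex body $Z$ with support function $h_Z(u)=\frac12\int|\langle u,\theta\rangle|\,d\mu(\theta)$.
Recall that
\begin{equation}\label{eq:zonoid-volume}
|Z|=\frac1{n!}\int|\det(\theta_1,\dots,\theta_n)|\,d\mu^n=\frac1n\int s_Z\,d\mu.
\end{equation}

\begin{lemma}\label{lem:zonoid}
For any $\sigma$-compact set $E$ of finite volume,
\[
\int s_E\,d\mu\ge n\cdot|Z|^{\frac1n}\cdot|E|^{\frac{n-1}n}.
\]
\end{lemma}

\begin{proof}
We may assume that $|E|>0$ and, after rescaling $\mu$, that $|Z|=|E|$.
Let $\gamma$ be the standard Gaussian density on $\RR$.
Consider the positive definite matrices
\[
M(x)=\int\gamma(\langle x,\theta\rangle)\cdot\theta\otimes\theta\,d\mu(\theta),\qquad x\in\RR^n.
\]
By the Cauchy--Binet formula,
\[
\det M(x)=\frac1{n!}\int\det(\theta_1,\dots,\theta_n)^2\cdot\prod_i\gamma(\langle x,\theta_i\rangle)\,d\mu^n.
\]
For linearly independent $\theta_i$, the integral of the product over $x$ equals $|\det(\theta_1,\dots,\theta_n)|^{-1}$.
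Hence $\int\det M=|Z|$, and we can apply Lemma~\ref{lem:transport} with $\rho=\det M$.

Note that $\det(A|_{\theta^\perp})=\det A\cdot\langle A^{-1}\theta,\theta\rangle$.
Multiply the inequality of that lemma for the hyperplane $t\cdot\theta+\theta^\perp$ by $\gamma(t)$, and integrate over $t$ and $\theta$.
We get
\[
\int s_E\,d\mu\ge\int_{\RR^n}\det A\cdot\tr(A^{-1}M)\ge n\cdot\int_{\RR^n}\det A=n\cdot|Z|,
\]
since the eigenvalues of $A^{-1}M$ are positive and their product is $1$.
\end{proof}

Given a continuous even function $g\ge0$ on the sphere, denote by $Z_g$ the zonoid of $\mu=g\cdot\HH^{n-1}/\omega_{n-1}$.
Then $Z_1=\BB$, and the lemma reads
\begin{equation}\label{eq:weighted}
\oint g\cdot N_E\ge v(Z_g)^{\frac1n}\cdot v(E)^{\frac{n-1}n}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Let $\Theta$ be the set of directions in which $s_E$ is finite.
Note that $s_E\ge|K|/\diam K>0$ for a compact set $K\subset E$ of positive volume.
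So if $\Theta$ lies in a hyperplane $u^\perp$, then we can take for $C$ a sufficiently wide and thin cylinder with axis $u$.
Further we assume that $\Theta$ spans $\RR^n$.

Let $\mathcal C$ be the space of origin-symmetric convex bodies of volume $|E|$.
Those with area at most a given constant form a compact set: their widths are bounded below, and hence their diameters are bounded above.
Recall Cauchy's formula $s_C(\theta)=\frac12\int|\langle u,\theta\rangle|\,dS_C(u)$, where $S_C$ is the surface area measure.
It shows that a bound on $s_C$ in $n$ independent directions bounds the area.
Thus, by the finite intersection property, it suffices to find $C\in\mathcal C$ with $s_C(\theta_i)\le s_E(\theta_i)$ for a given finite spanning set $\theta_1,\dots,\theta_m\in\Theta$.

Let $P$ be the set of $t\in\RR^m$ such that some $C\in\mathcal C$ satisfies $s_C(\theta_i)\le t_i$ for all~$i$.
By the compactness above, $P$ is closed.
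It is also convex.
Indeed, given $C_0,C_1\in\mathcal C$, Minkowski's existence theorem provides an origin-symmetric body $C$ with $S_C=\frac12(S_{C_0}+S_{C_1})$, so $s_C=\frac12(s_{C_0}+s_{C_1})$.
By the Kneser--S\"uss inequality, $|C|\ge|E|$, and we can shrink $C$ to a body in $\mathcal C$.

If the point with coordinates $s_E(\theta_i)$ is not in $P$, then there are numbers $\mu_i$ such that
\[
\sum\mu_i\cdot s_E(\theta_i)<\inf_{t\in P}\sum\mu_i\cdot t_i.
\]
Since $P$ is closed under increasing the coordinates, $\mu_i\ge0$; increasing them slightly, we may assume that $\mu_i>0$.
Rescale the measure $\mu=\sum\mu_i\cdot\delta_{\theta_i}$ so that its zonoid $Z$ belongs to $\mathcal C$.
By \eqref{eq:zonoid-volume}, we get $\int s_E\,d\mu<n\cdot|Z|$, which contradicts Lemma~\ref{lem:zonoid}.
\end{proof}

Petty's inequality \cite{petty71} states that a convex body with $v(C)=1$ satisfies $\oint N_C^{-n}\le1$, with equality only for ellipsoids.
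By Theorem~\ref{thm:convex}, it follows that
\begin{equation}\label{eq:petty}
\oint N_E^{-n}\le v(E)^{-(n-1)}
\end{equation}
for any Borel set of positive volume; the case of infinite volume follows by exhaustion.

\section{Convex bodies}\label{sec:convex}

From now on, the constants in $O(\cdot)$ depend only on $n$, and \emph{small} means smaller than a positive constant that depends only on $n$.

\begin{lemma}\label{lem:position}
Let $\delta>0$ be small and let $C$ be an origin-symmetric convex body with $v(C)=1$ and $\oint N_C^{-n}\ge1-\delta$.
Then, after a volume-preserving linear map,
\[
N_C\le2\qquad\text{and}\qquad\oint N_C\le1+O(\delta).
\]
\end{lemma}

\begin{proof}
Choose the linear map that minimizes the area of $\partial C$.
Then $\int u\otimes u\,dS_C(u)$ is proportional to the identity \cite{petty61}; in other words, $S_C$ has no spherical harmonics of degree~$2$.
By John's theorem the minimal area is $O(1)$, so these bodies lie in a compact family.
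Any of their partial limits as $\delta\to0$ gives equality in Petty's inequality and has minimal area among its volume-preserving linear images; so it is $\BB$.
Thus $N_C\to1$ uniformly as $\delta\to0$.

Write $N_C=m\cdot(1+a)$, where $m=\oint N_C$, and set $t=\oint a^2$.
By Cauchy's formula and the Funk--Hecke theorem, $a$ contains only harmonics of even degrees $l\ge4$.
Applying \eqref{eq:weighted} with the positive function $g=1-(n+1)\cdot a$, we get
\begin{equation}\label{eq:test}
m\cdot\bigl(1-(n+1)\cdot t\bigr)\ge v(Z_g)^{1/n}.
\end{equation}

By \eqref{eq:zonoid-volume}, $v(Z_g)$ is the expectation of $g(\theta_1)\cdots g(\theta_n)$, where the unit vectors $\theta_i$ have joint density proportional to $|\det(\theta_1,\dots,\theta_n)|$.
Expand this product in powers of $a$.
The linear terms have zero expectation.
The terms of degree at least $3$ contribute $O(t^{3/2})$, since the density is bounded.
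To treat the quadratic terms, note that the density of a pair $(\theta_i,\theta_j)$ is proportional to the sine of the angle between them.
The integral operator with this kernel is the composition of the spherical Radon transform and the cosine transform, all three being normalized to preserve constants.
On harmonics of even degree $l\ge2$, these two transforms have the eigenvalues
\[
r_l=\frac{(-1)^{l/2}\cdot1\cdot3\cdots(l-1)}{(n-1)(n+1)\cdots(n+l-3)}
\qquad\text{and}\qquad
-\frac{(n-1)\cdot r_l}{(l-1)(l+n-1)};
\]
see \cite[Section~3.4]{groemer}.
Since $|r_l|\le\frac1{n-1}$, for $l\ge4$ their product is at least $-\frac1{3(n-1)(n+1)}$.
Therefore
\[
v(Z_g)\ge1-\binom n2\cdot\frac{(n+1)^2}{3(n-1)(n+1)}\cdot t-O(t^{3/2})
=1-\frac{n(n+1)}6\cdot t-O(t^{3/2}).
\]
Together with \eqref{eq:test}, this gives $\log m\ge(\frac56-o(1))\cdot(n+1)\cdot t$ as $\delta\to0$.
On the other hand, since $a$ is uniformly small and has zero mean,
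\[
\tfrac1n\log(1-\delta)\le\tfrac1n\log\oint N_C^{-n}
=-\log m+\bigl(\tfrac12+o(1)\bigr)\cdot(n+1)\cdot t.
\]
For small $\delta$ the right-hand side is at most $-\frac13\log m$, whence $m\le1+O(\delta)$.
\end{proof}

\section{Compact sets}\label{sec:compact}

Negative means give no control of very large shadows.
For this reason we prove stability for a truncated mean.

\begin{proposition}\label{prop:stable}
If $E$ is $\sigma$-compact, $v(E)=1$, and $\oint\min\{N_E,2\}\le1+\delta$ for some $\delta>0$, then $\alpha(E)=O(\sqrt\delta)$.
\end{proposition}

Let us fix the notation for its proof.
Since $\alpha\le2$, we may assume that $\delta$ is small.
Set $\eps=\sqrt\delta$.
For $p<0$ and $0<t\le\infty$, put
\[
f_p(t)=\frac{t^p-1}p,\qquad\psi(t)=\min\{t,2\}-1-f_{-n}(t).
\]
Note that $\psi\ge0$, and $\psi(t)\ge\frac12$ if $t\ge2$.
By \eqref{eq:petty}, $\oint f_{-n}(N_E)\ge0$.
Hence $\oint\psi(N_E)\le\delta$, and the set $\{N_E>2\}$ occupies at most a $2\delta$-fraction of the sphere.

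Choose a compact set $K\subset E$ with $v(K)\ge1-\delta$.
The function $N_K$ is bounded.
So, approximating the indicator of $\{N_E\le2\}$ in $L^1$, we find a smooth even function $g\colon\SSS^{n-1}\to[0,1]$ such that
\[
\oint(1-g)\le3\delta\quad\text{and}\quad j(K)\le1+2\delta,
\qquad\text{where}\quad j(X)=\oint g\cdot N_X.
\]
Set $\mu=g\cdot\HH^{n-1}/\omega_{n-1}$ and $Z=Z_g$; so $\int s_X\,d\mu=n\omega_n\cdot j(X)$.
The function $h_Z$ is smooth away from the origin; denote by $R_Z(u)$ the restriction to $u^\perp$ of its Hessian at $u\in\SSS^{n-1}$.
Since $Z+Z_{1-g}=\BB$, on the sphere we have
\begin{equation}\label{eq:Z}
1-O(\delta)\le h_Z\le1,\qquad0\le\det R_Z\le1,\qquad\oint\det R_Z\ge1-O(\delta).
\end{equation}
The last inequality follows from the first, as $\int\det R_Z$ is the area of $\partial Z$.

\begin{lemma}\label{lem:trim}
There is a compact set $L\subset K$ such that
\begin{itemize}
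\item[(i)] $v(L)\ge1-O(\eps)$;
\item[(ii)] nonempty relatively open subsets of $L$ have positive volume;
\item[(iii)] if $L'\subset L$ is compact and $v(L\setminus L')\le\eps$, then
\[
\int(s_L-s_{L'})\,d\mu\le\bigl(n-1+O(\eps)\bigr)\cdot|L\setminus L'|.
\]
\end{itemize}
\end{lemma}

\begin{proof}
For compact $X\subset K$, set $\Psi(X)=j(X)^{\frac n{n-1}}-(1+\eps)\cdot v(X)$.
Choose compact sets $K=K_0\supset K_1\supset\dots$ such that $\Psi(K_i)$ is nonincreasing and $\Psi(K_{i+1})\le\Psi(X)+2^{-i}$ for any compact $X\subset K_i$.
Let $L$ be the support of the Lebesgue measure restricted to $\bigcap K_i$; it satisfies (ii).
Since $v(L)=\lim v(K_i)$ and $j(L)\le j(K_i)$, we have $\Psi(L)\le\Psi(K)$ and $\Psi(L)\le\Psi(L')$ for any compact $L'\subset L$.

By \eqref{eq:weighted} and \eqref{eq:Z}, $j(X)^{\frac n{n-1}}\ge(1-O(\delta))\cdot v(X)$ for any compact $X$.
Hence
\[
-\eps\cdot v(L)-O(\delta)\le\Psi(L)\le\Psi(K)\le-\eps+O(\delta).
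\]
Since $\delta=\eps^2$, this proves (i).
If $L'$ is as in (iii), then $j(L')\ge1-O(\eps)$.
Further, $\Psi(L)\le\Psi(L')$ and the convexity of $t\mapsto t^{n/(n-1)}$ imply that
\[
\tfrac n{n-1}\cdot j(L')^{\frac1{n-1}}\cdot\bigl(j(L)-j(L')\bigr)\le(1+\eps)\cdot v(L\setminus L'),
\]
and (iii) follows.
\end{proof}

Let $C=\conv L$ and let $h$ be its support function.
Choose a Borel set $U\subset\SSS^{n-1}$ of full measure on which the Hessian of $h$ exists, and denote by $R(u)$ its restriction to $u^\perp$.
For $u\in U$, the supporting hyperplane with outer normal $u$ meets $C$ at a single point.
This point is extreme, so it lies in $L$.

\begin{lemma}\label{lem:curvature}
$\oint\max\{1-\det R,0\}=O(\eps)$.
\end{lemma}

\begin{proof}
Fix $u\in U$ and $\eta>0$, and move the origin to the point of $C$ with outer normal $u$.
Set $R=R(u)$ and $Q=(R+\eta\cdot\mathrm{id})^{-1}$.
Write points as $x=y+z\cdot u$ with $y\perp u$, and consider the smooth convex function
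\[
f(x)=z+a\cdot\sqrt{a^2+\langle Qy,y\rangle}-a^2
\le z+\min\Bigl\{\tfrac12\langle Qy,y\rangle,\ a\cdot\sqrt{\langle Qy,y\rangle}\Bigr\}.
\]
We claim that $f<0$ on $C\setminus\{0\}$ if $a>0$ is close enough to zero.
Indeed, for $x\in C$ and $w\perp u$ we have
\[
z+\langle y,w\rangle\le h(u+w)=\tfrac12\langle Rw,w\rangle+o(|w|^2).
\]
Taking $w=Qy$, we get $z+\frac12\langle Qy,y\rangle\le-\frac\eta2|w|^2+o(|w|^2)$.
This proves the claim in a neighborhood of the origin that does not depend on $a$.
On the rest of $C$ the coordinate $z$ is bounded above by a negative number, so the claim follows.

Let $\theta\ne\pm u$ be a unit vector; then $\partial_\theta^2f>0$.
A line parallel to $\theta$ meets the set $\Sigma_\theta=\{\partial_\theta f=0\}$ at most once, at the point where $f$ attains its minimum on this line.
Therefore $m_\theta(X)=s_{X\cap\Sigma_\theta}(\theta)$ defines a Borel measure on $\RR^n$, and by Fubini's theorem $m_\theta=\frac12\partial_\theta(\sign\partial_\theta f)$ as distributions.
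Note that $\nabla f$ does not vanish, and $\nabla h_Z(w)=\frac12\int\sign\langle w,\theta\rangle\cdot\theta\,d\mu(\theta)$ for $w\ne0$.
It follows that the measure $\int m_\theta\,d\mu(\theta)$ has the continuous density
\[
H=\operatorname{div}(\nabla h_Z\circ\nabla f),
\qquad\text{and}\qquad H(0)=\tr(R_Z(u)\cdot Q).
\]

For $t>0$, set $L_t=L\cap\{f\le-t\}$.
A line parallel to $\theta$ through a point of $(L\setminus L_t)\cap\Sigma_\theta$ lies in $\{f>-t\}$, so it meets $L$ and misses $L_t$.
Hence
\[
\int(s_L-s_{L_t})\,d\mu\ge\int m_\theta(L\setminus L_t)\,d\mu(\theta)=\int_{L\setminus L_t}H.
\]
The sets $L\setminus L_t$ have positive volume by Lemma~\ref{lem:trim}(ii), and they shrink to the origin as $t\to0$.
So Lemma~\ref{lem:trim}(iii) gives $\tr(R_Z(u)\cdot Q)\le n-1+O(\eps)$.
The $n-1$ eigenvalues of $R_Z(u)\cdot Q$ are nonnegative, so their product is at most $1+O(\eps)$.
Letting $\eta\to0$, we obtain
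\[
\det R(u)\ge(1-O(\eps))\cdot\det R_Z(u).
\]
It remains to apply \eqref{eq:Z}.
\end{proof}

Almost every point $x\in\partial C$ is regular; that is, it has a unique outer unit normal $\nu_x$.
Let $\Gamma$ be the set of regular points with $\nu_x\in U$; as noted above, $\Gamma\subset L$.
The absolutely continuous part of $S_C$ has density $\det R$.
Thus, by Lemma~\ref{lem:curvature},
\begin{equation}\label{eq:gauss}
\int_{x\in\Gamma}\chi(\nu_x)\ge\int_{\SSS^{n-1}}\chi\cdot\det R\ge\int_{\SSS^{n-1}}\chi-O(\eps)\cdot\sup\chi
\end{equation}
for any bounded Borel function $\chi\ge0$ on the sphere.

\begin{lemma}\label{lem:hull}
We have $\diam C=O(1)$ and $\HH^{n-1}(\partial C)\le n\omega_n+O(\eps)$.
\end{lemma}

\begin{proof}
An oriented line is given by its direction $\theta$ and a point in $\theta^\perp$.
Let $\Lambda$ be the measure $\HH^{n-1}\times\HH^{n-1}/\omega_{n-1}$ in these coordinates; so the lines that meet a set $X$ have measure $n\omega_n\cdot\oint N_X$.
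Almost every line that meets $C$ enters and leaves it transversally at two regular points $x,y\in\partial C$.
By the area formula, in these variables $\Lambda$ has the density
\begin{equation}\label{eq:two-point}
\frac{\langle x-y,\nu_x\rangle\cdot\langle y-x,\nu_y\rangle}{\omega_{n-1}\cdot|x-y|^{n+1}}
\end{equation}
on $\partial C\times\partial C$.
Denote by $\Lambda_i$ the measure of the lines that meet $\Gamma$ exactly $i$ times.

\emph{Step 1: few lines meet $\Gamma$ once.}
Since $\Gamma\subset\partial C$, we have $s_\Gamma(\theta)\ge\frac12\int_\Gamma|\langle\nu_x,\theta\rangle|$.
Integrating against $\mu$, we get $n\omega_n\cdot j(K)\ge\int_\Gamma h_Z(\nu_x)$.
Thus $\HH^{n-1}\Gamma=O(1)$, and so $N_\Gamma=O(1)$.
This lets us remove the weight:
\[
\oint N_\Gamma\le j(K)+\oint(1-g)\cdot N_\Gamma\le1+O(\delta).
\]
Using also Crofton's formula and \eqref{eq:gauss}, we get
\[
\Lambda_1+\Lambda_2\le n\omega_n+O(\delta),\qquad
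\tfrac12\Lambda_1+\Lambda_2=\HH^{n-1}\Gamma\ge n\omega_n-O(\eps).
\]
Consequently,
\begin{equation}\label{eq:once}
\Lambda_1=O(\eps)\qquad\text{and}\qquad\HH^{n-1}\Gamma\le n\omega_n+O(\delta).
\end{equation}

\emph{Step 2: the diameter.}
Place the origin in $C$ and set $D=\diam C$.
On the sphere, $0\le h\le D$ and $\int h\ge\omega_{n-1}\cdot D$, since $C$ contains a segment of length $D$.
By \eqref{eq:gauss},
\[
I:=\int_\Gamma\langle x,\nu_x\rangle\ge(\omega_{n-1}-O(\eps))\cdot D.
\]
On the other hand, $\langle x,\nu_x\rangle=n\cdot\oint\langle x,\theta\rangle\cdot\langle\nu_x,\theta\rangle$, so the area formula gives
\[
I=\frac{\omega_{n-1}}{\omega_n}\cdot\int\sum_{x\in\ell\cap\Gamma}\sign\langle\nu_x,\theta\rangle\cdot\langle x,\theta\rangle\,d\Lambda(\ell),
\]
where $\theta$ is the direction of $\ell$.
By \eqref{eq:once}, the lines that meet $\Gamma$ once contribute $O(\eps)\cdot D$.
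If $\ell\cap\Gamma=\{x,y\}$, then the sum equals $|x-y|$.
The chords with $|x-y|\le1$ contribute $O(\Lambda_2)=O(1)$.
For longer chords, the product of $|x-y|$ and \eqref{eq:two-point} is at most $|x-y|^{2-n}/\omega_{n-1}=O(1)$, so they contribute $O((\HH^{n-1}\Gamma)^2)=O(1)$.
Thus $I\le O(\eps)\cdot D+O(1)$.
Since $\eps$ is small, $D=O(1)$.

\emph{Step 3: the area.}
Since $v(C)\ge\frac12$ and $D=O(1)$, all widths of $C$ are at least some $b>0$ that depends only on $n$.
Let $x$ and $y$ be regular points, and let $x'\in\partial C$ be a point with outer normal $-\nu_y$.
Since $\langle x'-x,\nu_x\rangle\le0$, we have
\[
\langle y-x,\nu_y\rangle\ge\langle y-x',\nu_y\rangle+\langle x'-x,\nu_x+\nu_y\rangle\ge b-D\cdot|\nu_x+\nu_y|.
\]
The same holds with $x$ and $y$ exchanged.
So \eqref{eq:two-point} is bounded below by a positive constant whenever $|\nu_x+\nu_y|\le b/(2D)$.
By \eqref{eq:gauss}, for each $y$ the area of the set of such $x\in\Gamma$ is bounded below by a positive constant.
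Integrating over $y\in\partial C\setminus\Gamma$, we get $\HH^{n-1}(\partial C\setminus\Gamma)=O(\Lambda_1)$.
Now \eqref{eq:once} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
By Lemma~\ref{lem:hull} and the classical isoperimetric inequality, $v(C)\le1+O(\eps)$.
Keep the origin in $C$ and apply \eqref{eq:gauss} to $\chi=h$.
Since $\int_\Gamma\langle x,\nu_x\rangle\le n\cdot|C|$, we get
\[
\oint h\le1+O(\eps).
\]

Consider the operator $\mathcal D=\Delta+(n-1)$ on the sphere; its kernel consists of the linear functions.
By convexity, $\mathcal Dh$ is a nonnegative measure, and its absolutely continuous part has density $\tr R\ge(n-1)\cdot\min\{1,\det R\}$.
By Lemma~\ref{lem:curvature}, the negative part of $\mathcal D(h-1)$ has mass $O(\eps)$.
The integral of $\mathcal D(h-1)$ equals $(n-1)\cdot\int(h-1)\le O(\eps)$.
Therefore its total variation is $O(\eps)$.

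Move the origin so that $h$ becomes orthogonal to the linear functions; this does not change $\mathcal Dh$.
Let $\chi$ be a smooth function with $|\chi|\le1$, and let $\chi_0$ be its component orthogonal to the linear functions.
By the standard elliptic estimate, the equation $\mathcal Dw=\chi_0$ has a smooth solution with $\sup|w|=O(1)$.
Hence
\[
\int(h-1)\cdot\chi=\int(h-1)\cdot\chi_0=\int w\cdot\mathcal D(h-1)=O(\eps).
\]
As $\chi$ is arbitrary, $\oint|h-1|=O(\eps)$.

The body $C'=\conv(C\cup\BB)$ has support function $\max\{h,1\}$.
By Urysohn's inequality, $v(C')\le(\oint\max\{h,1\})^n\le1+O(\eps)$.
Finally,
\[
|E\triangle\BB|=2\cdot|E\setminus\BB|\le2\cdot|E\setminus L|+2\cdot|C'\setminus\BB|=O(\eps).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $v(E)=1$ and, since $p$-means are nondecreasing in $p$, that $-n\le p<0$.
Suppose that $(\oint N_E^p)^{1/p}\le1+\delta$ for some $\delta>0$; then
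\[
\oint f_p(N_E)\le f_p(1+\delta)\le\delta.
\]
We need to bound the corresponding asymmetry by a multiple of $\sqrt\delta$, and we may assume that $\delta$ is small.

Let $p>-n$.
The function $f_p-f_{-n}$ is positive on $(0,\infty]$, except for a zero of order exactly $2$ at $t=1$, where $\psi$ also vanishes to order $2$.
The ratio of these two functions tends to $1$ as $t\to0$.
Hence $\psi\le M\cdot(f_p-f_{-n})$ for some $M=M(n,p)\ge1$; that is,
\[
\min\{t,2\}-1\le M\cdot f_p(t)-(M-1)\cdot f_{-n}(t).
\]
Since $\oint f_{-n}(N_E)\ge0$, we get $\oint\min\{N_E,2\}\le1+M\cdot\delta$, and Proposition~\ref{prop:stable} applies.

Now let $p=-n$, and let $C$ be the body from Theorem~\ref{thm:convex}.
Then
\[
1-n\cdot\delta\le\oint N_E^{-n}\le\oint N_C^{-n}\le1.
\]
Apply the linear map from Lemma~\ref{lem:position} to both $C$ and $E$.
This preserves the two averages, $\beta(E)$, and the inequality $N_C\le N_E$.
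Since now $N_C\le2$, we have
\[
\min\{N_E,2\}\le N_C+2^{n+1}\cdot(N_C^{-n}-N_E^{-n}).
\]
The average of the right-hand side is at most $1+O(\delta)$.
By Proposition~\ref{prop:stable}, $\beta(E)\le\alpha(E)=O(\sqrt\delta)$.
\end{proof}

\section{Mean \textit{k}-dimensional shadows}\label{sec:k}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
Assume that $v(E)=1$.
For an $m$-dimensional subspace $F$, set
\[
N(F)=\HH^m(E|F)/\omega_m,\qquad r(F)=N(F)^{1/m}.
\]
Denote by $\Phi(p)$ the average of $N(F)^p$ over the $k$-dimensional subspaces.
We will show that
\[
\Phi(-k-1)\le1-c\cdot\alpha(E)^2,\qquad\Phi(-\tfrac n2)\le1,\qquad\text{and}\qquad\Phi(-n)\le1\ \text{ if }k=1,
\]
where $c=c(n,k)>0$.
This is sufficient.
Indeed, it gives $\Phi(-q)\le1$; the range $-q<p<-k-1$ then follows by H\"older's inequality, and the range $p\ge-k-1$ by the monotonicity of $p$-means.

\emph{The exponent $k+1$.}
We iterate Petty's inequality, as is done for convex bodies; see \cite{MY}.
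Let $F'$ be a subspace of dimension $m+1$.
Applying \eqref{eq:petty} to $E|F'$, we get
\[
\oint_{F\subset F',\ \dim F=m}r(F)^{-a}\le r(F')^{-a}
\]
for $a=m(m+1)$, and by Jensen's inequality for all smaller $a>0$.
Take $a=k(k+1)$ and average over $F'$ for $m=k,\dots,n-2$.
We obtain $\Phi(-k-1)\le\oint N_E^{-a/(n-1)}$.
Since $a/(n-1)<n$, the required bound follows from Theorem~\ref{thm:main}.

\emph{The exponent $n/2$.}
Let $A_0$ be the Hessian of $\sqrt{1+|x|^2}$.
The gradient of the restriction of this function to any affine subspace is a diffeomorphism onto an open unit ball.
Thus $\int\det A_0=\omega_n$; further, for $\dim F=k$, $w\in F^\perp$, and $x\in w+F$ we have
\[
\det(A_0|_F)=\frac{1+|w|^2}{(1+|x|^2)^{(k+2)/2}},\qquad\int_{w+F}\det(A_0|_F)=\omega_k.
\]
Let $A$ be given by Lemma~\ref{lem:transport} for $\rho=\det A_0$.
By Jensen's inequality for the probability density $\det(A_0|_F)/\omega_k$, for almost every $w$ we have
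\[
N(F)^{-n/2}\le\frac1{\omega_k}\int_{w+F}\det(A|_F)^{-n/2}\cdot\det(A_0|_F)^{(n+2)/2}.
\]
Multiply this by $(1+|w|^2)^{-(n+2)/2}$, whose integral over $F^\perp$ is $\omega_n/\omega_k$, and integrate over $w$:
\[
N(F)^{-n/2}\le\frac1{\omega_n}\int_{\RR^n}\det(A|_F)^{-n/2}\cdot\rho^{(k+2)/2};
\]
here we used that $\rho=(1+|x|^2)^{-(n+2)/2}$.
Any positive definite form satisfies the identity
\[
\oint_{\dim F=k}\det(A|_F)^{-n/2}=(\det A)^{-k/2};
\]
see \cite{FT}, or apply the affine invariance of $\fav_k^{-n}$ \cite{grinberg} to the ellipsoid $A^{1/2}\BB$.
Averaging over $F$, we get $\Phi(-\frac n2)\le\frac1{\omega_n}\int\rho=1$.

\emph{The case $k=1$.}
Here the bound is a combination of two classical results.
By the Brascamp--Lieb--Luttinger inequality \cite{BLL}, the volume of a finite intersection $\bigcap_i\{x:\langle x,u_i\rangle\in X_i\}$ does not decrease if each set $X_i\subset\RR$ is replaced by the centered interval of the same measure.
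Let $K\subset E$ be a compact set of positive volume, and set
\[
W=\bigcap_{u\in\SSS^{n-1}}\bigl\{x:|\langle x,u\rangle|\le\tfrac12\HH^1(K|\RR u)\bigr\}.
\]
This symmetric convex body is the intersection of countably many of the slabs, so $|W|\ge|K|$.
Since $h_W(u)\le N(\RR u)$, the Blaschke--Santal\'o inequality $v(W)\cdot v(W^\circ)\le1$ gives
\[
\Phi(-n)\le\oint h_W^{-n}=v(W^\circ)\le1/v(K).
\]
It remains to let $v(K)\to1$.
\end{proof}

\end{document}
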